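\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\parskip=8pt plus 2pt minus 2pt

\title[Galois Modules of Power Classes]
{Realization of the Galois Modules of Power Classes of Cyclic $p$-Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Min\'a\v{c} and Swallow found all Galois modules $K^\times/K^{\times p}$
for Kummer extensions $K/F$ of degree $p$. We find all Galois modules
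$K^\times/K^{\times p^m}$ for cyclic extensions of degree $p^n$ in
characteristic not $p$. The prime $p$, the exponents $m$ and $n$, and
the cardinalities of the multiplicities are arbitrary. When there are
only finitely many free summands, new restrictions appear. They come
from a local-global principle for norms.
\end{abstract}


\maketitle

Let $p$ be a prime, let $K/F$ be a cyclic extension of degree $p^n$ in
characteristic not $p$, with group $G=\langle\sigma\rangle$, and put
$J_m=K^\times/K^{\times p^m}$. We ask which $G$-modules occur as $J_m$.

For $n=m=1$ and $F$ containing a primitive $p$th root of unity $\xi_p$,
Min\'a\v{c} and Swallow described $J_1$ by three invariants
$(d,e,\Upsilon)$ in \cite{MS1}, and determined the possible triples in
\cite{MS2}. With Schultz they later decomposed $J_1$ for all $n$
\cite{MSS1} and $J_m$ for all $m$ \cite{MSS3,MSS4}. Apart from at most
one exceptional summand, $J_m$ is a sum of free modules over quotients
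of $G$. In \cite{MSS2} they realized every exceptional summand of
$J_1$, without prescribing the other summands. Here we solve the whole
realization problem for all $p$, $m$ and $n$.

It is convenient to allow characters which are not onto. A \emph{pair
of height} $n\ge0$ is a field $F\ni\xi_p$ with a continuous
homomorphism $\chi\colon G_F\to\Z/p^n$. Let $K_i$ be the fixed field of
$\chi^{-1}(p^i\Z/p^n)$, let $K=K_n$, and let $\Nc_i$ be the image of
$N_{K_i/F}(K_i^\times)$ in $F^\times/F^{\times p}$. Write $\mu$ for the
group of all $p$-power roots of unity and $\theta$ for the cyclotomic
character. The \emph{type} of the pair consists of three invariants:
\begin{itemize}
\item the group $\Delta=(\theta,\chi)(G_F)\subset(1+p\Z_p)\times\Z/p^n$;
\item the groups $W_i=\mu\cap N_{K/K_i}(K^\times)$, $0\le i\le n$;
\item the cardinals $e_i=\dim\Nc_i/\Nc_{i+1}$ for $i<n$, and
$e_n=\dim\Nc_n$.
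\end{itemize}
For an extension of degree $p$, the invariants $d$ and $e$ of
\cite{MS2} are $e_0$ and $e_1$, and $\Upsilon=0$ means $W_0=1$.

An abstract \emph{type of height} $n$ is a triple $T=(\Delta,W,e)$ of a
closed subgroup $\Delta\subset(1+p\Z_p)\times\Z/p^n$, subgroups
$W_i\subset\mu_i$, and a vector $e=(e_0,\dots,e_n)$ of cardinals. Here
$\Delta_i$ consists of the elements of $\Delta$ whose second coordinate
is divisible by $p^i$, and $\mu_i=\mu^{\Delta_i}$. The group
$\Delta_i/\Delta_{i+1}$ gives a norm map $N\colon\mu_{i+1}\to\mu_i$. The
\emph{level} of $T$ is the largest $j\le n$ with $\Delta_j=\Delta$.
Extensions of degree $p^n$ thus have level $0$. We call $T$
\emph{realizable} if it is the type of a pair.

A type of level $j$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $W_n=\mu_n$; $N(W_{i+1})\subset W_i\subset W_{i+1}$ for
$i<n$; and $e_i=0$ for $i<j$.
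\item[(A2)] Let $j\le i<n$, $e_i=0$ and $\zeta\in\mu_i\cap W_{i+1}$. If
$i=j$ or $N\zeta\in W_{i-1}$, then $\zeta\in W_i$.
\item[(A3)] If all torsion elements of $\Delta$ have second coordinate
$0$, then $W_i=\mu_i$ for all $i$.
\end{itemize}

The \emph{sum} of finitely many types
$(\Delta^\alpha,W^\alpha,e^\alpha)$ of height $n$ is given by
\[
\Delta=\langle\Delta^\alpha\rangle_\alpha,\qquad
W_i=\mu_i\cap\bigcap\nolimits_\alpha W_i^\alpha,\qquad
e=\sum\nolimits_\alpha e^\alpha .
\]
The following types are called \emph{basic}. In the list, $j$ is the
level, $r$ is a cardinal, and $\eps_i$ is the $i$th unit vector.
\begin{itemize}
\item \emph{Unramified.} The group $\Delta$ is procyclic, $W_i=\mu_i$,
and $e=r\eps_j+\eps_n$.
\item \emph{Ramified.} Take $r\ge1$, $1\le h\le n$, and a realizable
type $(\Delta',W',e')$ of height $n'=n-h$ with $|W_0'|\ge p^h$. Then
$\Delta$ is the inverse image of $\Delta'$,
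\[
W_i=(W_i')^{p^h}\ \ (i\le n'),\qquad W_i=\mu_n^{p^{n-i}}\ \ (i\ge n'),
\]
and $e+\eps_{n'}=e'+r\eps_j+\eps_n$, with $e'$ extended by zeros.
\item \emph{Real} ($p=2$, $n\ge1$). Here
$\Delta=\langle(-1,2^{n-1})\rangle$, $W_i=1$ for $i<n$, $W_n=\mu$, and
$e=r\eps_{n-1}$ with $r\ge1$.
\item \emph{Dyadic} ($p=2$). Take the type of a pair $(\Q_2,\chi)$ and
add $r\eps_j$ to $e$.
\end{itemize}

\begin{theorem}\label{th:main}
Let $T=(\Delta,W,e)$ be a type of height $n$.
\begin{enumerate}
\item If $e_n$ is infinite, then $T$ is realizable if and only if it is
admissible.
\item If $e_n$ is finite, then $T$ is realizable if and only if it is a
finite sum of basic types.
\end{enumerate}
Every realizable type is realized in characteristic $0$.
\end{theorem}

The description in (2) is a recursion on the height, since ramified
types are built from types of smaller height. For odd $p$ the sum has
at most $e_n$ terms.

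To pass to modules, put $\Lambda_i=(\Z/p^m)[G/G^{p^i}]$,
$\Lambda=\Lambda_n$ and $P=\bigoplus_{i=0}^n\Lambda_i^{(e_i)}$. Given a
type of level $0$, call $\rho\in P$ a \emph{relator} if, for every $i$,
the ideal $\{f(\rho):f\in\Hom_\Lambda(P,\Lambda_i)\}$ of $\Lambda_i$ is
the annihilator of the $p^m$-torsion subgroup $W_i[p^m]$.

\begin{theorem}\label{th:mod}
Let $m,n\ge1$.
\begin{enumerate}
\item If $\xi_p\in F$, then the type of $K/F$ has a relator, and
$J_m\cong P/\Lambda\rho$ for every relator $\rho$. Thus the modules
$J_m$ are exactly the modules $P/\Lambda\rho$ belonging to the
realizable types of level $0$ found in Theorem~\ref{th:main}.
\item For odd $p$ and base fields not containing $\xi_p$, the modules
$J_m$ are exactly the modules $P$, with $e_0,\dots,e_n$ arbitrary.
\end{enumerate}
\end{theorem}

That the type determines $J_m$ is contained in \cite{MSS3,MSS4}, except
that \cite{MSS4} leaves out the case $p=2$,
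$\sqrt{-1}\in K\setminus F$. We include a short proof covering all
cases.

Call a type \emph{special} if $p=2$, the first projection is injective
on $\Delta$, and $W_i\ne\mu_i$ for some $i$. Let $d(\Delta)$ be the
least number of topological generators of $\Delta$. It is at most $3$,
and at most $2$ for odd $p$. Put
\[
\ell=|\{i:0<i<n,\ e_i\ne0\}|.
\]

\begin{corollary}\label{co:large}
Let $n\ge1$. An admissible type of level $0$ which is not special is
realizable whenever $e_n\ge\ell+d(\Delta)$. In particular, for odd $p$
and $e_n>n$, admissibility is the only condition.
\end{corollary}

This bound is sharp for the layers of cyclotomic $\Z_p$-extensions.

\begin{corollary}\label{co:cyc}
Let $n\ge1$, and let $\Delta$ be generated by $(u,1)$, where $u$ has
infinite order. There is an extension $K/F$ with invariants $\Delta$
and $e$ if and only if $e_n\ge\ell+1$. In that case
\[
J_m\cong\Lambda/(\sigma-u)\oplus\Lambda^{(e_n-1)}\oplus
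\bigoplus_{i<n}\Lambda_i^{(e_i)} .
\]
\end{corollary}

For example, take $n=3$ and $e=(0,1,1,2)$. With $\Delta$ as in
Corollary~\ref{co:cyc} and $W_i=\mu_i$, the type is admissible but not
realizable. With $\Delta=1\times\Z/p^3$ the same vector does occur, as
the sum of an unramified type with vector $(0,0,0,1)$ and a ramified
type with vector $(0,1,1,1)$. Both types give the same module for
$m=1$, so this obstruction cannot be seen in $J_1$.

The main point of the paper is the necessity in
Theorem~\ref{th:main}(2), where valuations must be produced from the
finiteness of a single norm group. For $n=e_1=1$ this belongs to the
theory of rigid elements \cite{W,HJ}. When all of
$F^\times/F^{\times p}$ is finite, valuations are supplied by
Pstr\k{a}gowski's recent proof of the Elementary Type Conjecture
\cite{P}. In our situation $e_0,\dots,e_{n-1}$ may be infinite, and
that theorem does not apply. We do use its central idea, in
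Lemma~\ref{le:symbol}.

\section{Notation and Strategy}

We regard $\chi$ as a character with values in $\Q/\Z$. For a character
$\psi$ of $G_L$ and $x\in L^\times$, the class $(\psi,x)\in\Br(L)$ is
biadditive. It vanishes exactly when $x$ is a norm from the field cut
out by $\psi$, and every class split by that field has this form. For
$x,y\in L^\times$ we write $(x,y)$ for the class of the symbol algebra
of degree $p$. The projection formula for corestriction is used freely.
For an ordered abelian group $\Gamma$, $L((\Gamma))$ is the field of
Hahn series.

A pair of height $n$ and level $j$ is the same thing as a pair of
height $n-j$ and level $0$. This shift of indices preserves
admissibility, sums and basic types, so we assume level $0$ when
convenient. If $\chi\ne0$ we put
\[
E=K_{n-1},\qquad K=E(\sqrt[p]{a}),\qquad
Q=K^\times/E^\times K^{\times p}.
\]

A \emph{V-topology} on a field is a nondiscrete Hausdorff ring topology
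in which a product is small only if one of its factors is small. Every
V-topology comes from a valuation or an archimedean absolute value
\cite[Theorem~B.1]{EP}. Given finitely many distinct V-topologies and a
nonempty open set for each, the sets have a common point
\cite[Theorem~4.1]{PZ}. We refer to this as \emph{approximation}.

As in \cite{MS2}, power series fields supply the building blocks. They
are combined there by a theorem of Efrat and Haran on free products.
Since we must keep track of $\theta$, and must also allow
$\xi_p\notin F$, we combine them by a tower of function fields instead.

For the converse, suppose that $e_n$ is finite. Then $Q$ is finite, and
corestriction from $K$ to $E$ produces Steinberg symbols of finite rank
on $K$. These lead to finitely many places of $F$. A local-global
principle for norms then expresses the type of $F$ through the types at
these places, and we conclude by induction on $\dim Q$.

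\section{Lemmas}

\subsection{Consequences of Hilbert 90}\

In this subsection all pairs and types have level $0$, and
$K_{-1}^\times=1$.

\begin{lemma}\label{le:gen}
Let $X\subset K_i^\times$ be a set whose norms span $\Nc_i$. Then $X$
and $K_{i-1}^\times$ generate the $G$-module
$K_i^\times/K_i^{\times p}$.
\end{lemma}

\begin{proof}
We may assume $i>0$. Suppose $N_{K_i/F}(x)=f^p$, and let $\psi$ cut out
$K_i$. Then $(p\psi,f)=0$, so $f=N_{K_{i-1}/F}(y)$ for some $y$. By
Hilbert 90, $x/y\in(K_i^\times)^{\sigma-1}$. Hence the nilpotent
operator $\sigma-1$ is onto on the quotient of
$K_i^\times/K_i^{\times p}$ by the submodule in question.
\end{proof}

In particular, the module $Q$ is generated by $e_n$ elements, and for
$i<n$
\begin{equation}\label{eq:ezero}
e_i=0\quad\text{implies}\quad
K_i^\times=K_{i-1}^\times\,N_{K_{i+1}/K_i}(K_{i+1}^\times).
\end{equation}

\begin{lemma}\label{le:adm}
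Every realizable type is admissible.
\end{lemma}

\begin{proof}
Condition (A1) is clear. Under the hypothesis of (A3), $\chi$ lifts to
a homomorphism $G_F\to\Z_p$. It is then divisible by every power of
$p$, so $(\chi,\zeta)=0$ over $K_i$ for all $\zeta\in\mu_i$.

For (A2), let $\psi$ cut out $K_{i+1}$. The class
$\beta=(\chi,\zeta)\in\Br(K_i)$ is split by $K_{i+1}$, so
$\beta=(\psi,x)$ with $x\in K_i^\times$. If $i=0$, then $\beta=0$ by
\eqref{eq:ezero}. If $i>0$, the corestriction of $\beta$ to $K_{i-1}$
is $(\chi,N\zeta)=0$. Thus $N_{K_i/K_{i-1}}(x)$ is a norm from
$K_{i+1}$. By Hilbert 90, $x$ is a norm from $K_{i+1}$ times an element
$y^{\tau-1}$, where $y\in K_i^\times$ and $\tau=\sigma^{p^{i-1}}$. By
\eqref{eq:ezero}, $y^{\tau-1}$ is such a norm as well. So $\beta=0$.
\end{proof}

\begin{lemma}\label{le:walk}
Let $(\Delta,W,e)$ be admissible. Suppose that groups $W_i'$ satisfy
$W_i\subset W_i'\subset\mu_i$ and
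$N(W'_{i+1})\subset W_i'\subset W_{i+1}'$, and that $W_i'=W_i$ whenever
$e_i\ne0$. Then $W'=W$. In particular, if $e_i=0$ for $0<i<n$, then
$W_i$ consists of all $\zeta\in\mu_i$ whose norm to $\mu_0$ lies in
$W_0$.
\end{lemma}

\begin{proof}
Let $\zeta\in W_i'\setminus W_i$. Then $i<n$ and $e_i=0$. By (A2),
either $\zeta\in W_{i+1}'\setminus W_{i+1}$, or $i>0$ and
$N\zeta\in W'_{i-1}\setminus W_{i-1}$. Repeating this gives an infinite
sequence of nontrivial roots of unity whose orders never increase. A
step up followed by a step down replaces $\zeta$ by $\zeta^p$, and this
must happen infinitely often. That is impossible.
\end{proof}

\subsection{Types of henselian fields}\

\begin{lemma}\label{le:tame}
Let $(L,\chi)$ be a pair of level $j$, where $(L,v)$ is henselian with
residue field $\bar L$ of characteristic not $p$. Let $r=\dim vL/pvL$,
let $p^h$ be the order of the image of inertia under $\chi$, and let
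$T'=(\Delta',W',e')$ be the type of the residue pair
$(\bar L,\bar\chi)$ of height $n'=n-h$.

If $h=0$, then $(L,\chi)$ has type $(\Delta',W',e'+r\eps_j)$. If
$h\ge1$, it has the ramified type attached to $T'$, $h$ and $r$.
Conversely, starting from any pair $(\bar L,\bar\chi)$, all types
obtained from $T'$ in these two ways are realized over
$\bar L((\Z^{(r)}))$.
\end{lemma}

\begin{proof}
The action on tame inertia is cyclotomic, so $\bar L$ contains a
primitive $p^h$th root of unity $\xi_{p^h}$; and $r\ge1$ if $h\ge1$.
The tame quotient of $G_L$ splits over $G_{\bar L}$, so $\bar\chi$ lifts
to $\Z/p^n$. The obstruction to such a lift, in
$H^2(G_{\bar L},\Z/p^h)\subset\Br(\bar L)$, is $(\bar\chi,\xi_{p^h})$.
Hence $|W_0'|\ge p^h$. Conversely, given this inequality, we obtain a
suitable $\chi$ over $\bar L((\Z^{(r)}))$ by adding to a lift of
$\bar\chi$ the Kummer character of order $p^h$ of one variable.

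It remains to compute the type. The claim about $\Delta$ holds because
$\theta$ is unramified. The extension $K_{n'}/L$ is unramified,
$K/K_{n'}$ is totally ramified, and principal units are $p$-divisible.
So a unit of $K_i$ is a norm from $K$ exactly when its residue lies in
$N_{\bar K/\bar K_i}(\bar K^\times)^{p^h}$ if $i\le n'$, or in
$\bar K^{\times p^{n-i}}$ if $i\ge n'$. This gives $W$.

For $i\le j$, the group $\Nc_i$ is an extension of $vL/pvL$ by
$\Nc_i'$. For $j<i\le n'$ it is $\Nc_i'$. For $i>n'$, the group
$K_i^\times$ is generated by $K_{n'}^\times$, the principal units and
one more element, so $\dim\Nc_i\le1$. Equality holds by
Lemma~\ref{le:gen}, since $Q$ maps onto $vK/vE\ne0$. This gives $e$.
\end{proof}

\begin{lemma}\label{le:wild}
Let $E$ be complete of characteristic $0$ for a rank one valuation $v$
of residue characteristic $p$, and not locally compact. Let $K/E$ be
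cyclic of degree $p$ with $K^\times/E^\times K^{\times p}$ finite. Then
$N_{K/E}(K^\times)=E^\times$.
\end{lemma}

\begin{proof}
Either the value group is dense or the residue field is infinite. Let
$\tau$ generate $\Gal(K/E)$, and let $\gamma$ be the infimum of
$v(\tau b-b)$ over $b\in\Oc_K^\times$.

Suppose $\gamma>0$, and fix $\delta>0$ with
$2\delta\le\min(\gamma,v(p))$. Modulo elements of value at least
$\gamma+2\delta$, the map $b\mapsto(\tau b-b)/b$ is a homomorphism on
$\Oc_K^\times$ which kills $\Oc_E^\times\Oc_K^{\times p}$. Its image is
finite, because $\Oc_K^\times/\Oc_E^\times$ has finite index in
$K^\times/E^\times$. Choose a unit $b$ with
$v(\tau b-b)<\gamma+\delta$. There are infinitely many $t\in\Oc_E$ such
that the elements $b+t$ are units and their differences have value less
than $\delta$. Their images $(\tau b-b)/(b+t)$ are distinct, a
contradiction.

So $\gamma=0$. Let $0\ne x\in\mf_E$. Choose a unit $b$ with
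$(p-1)v(\tau b-b)<v(x)/2$, and let $f$ be its minimal polynomial. Then
$z=b^{p-1}/f'(b)$ has trace $1$ and $v(z)>-v(x)/2$. The polynomial
$(N_{K/E}(1+Xxz)-1)/x$ therefore lies in $\Oc_E[X]$ and reduces to $X$.
By Hensel's lemma it takes the value $1$. Thus $1+\mf_E$ consists of
norms, and so has finite image in $E^\times/E^{\times p}$.

If $v$ were discrete, this image would map onto
$(1+\mf_E)/(1+\mf_E^2)$, and the residue field would be finite. Hence
the value group is dense. Any $p$th-power class then contains
infinitely many elements $b_k$ with distinct values in $(0,v(p))$. For
two of them, with $v(b_k)<v(b_l)$, we have $(1+b_k)/(1+b_l)=(1+y)^p$.
Reduction modulo $p$ gives $b_k\in y^p(1+\mf_E)$. So the class consists
of norms.
\end{proof}

\subsection{Recognizing and constructing sums}\

Let $F_\alpha$ be finitely many extension fields of $F$, each with the
restriction of $\chi$, and put $A=\prod F_\alpha$. An element of $K_i$
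is a \emph{local} power or norm if it becomes one in $K_i\otimes_FA$.
Let $Z$ be the kernel of $F^\times/F^{\times p}\to
A^\times/A^{\times p}$. Consider the following conditions, for all $i$.
\begin{itemize}
\item[(i)] $K_i^\times$ maps onto the $p$th-power classes of
$(K_i\otimes A)^\times$.
\item[(ii)] An element of $K_i^\times$ which is a local norm from $K$
is a norm from $K$.
\end{itemize}
Condition (i) implies the same statement for all $p^s$th-power classes.
It also shows that $\Nc_i\to\prod\Nc_i^\alpha$ is onto, and that every
class in $Z$ contains a local $p^n$th power, hence a local norm from
$K$.

\begin{lemma}\label{le:sum}
If \textup{(i)} and \textup{(ii)} hold, then $Z\subset\Nc_n$ and
$e=\sum e^\alpha+(\dim Z)\eps_n$. If moreover $Z$ is finite, the type
of $F$ is the sum of the types of the $F_\alpha$ and of $\dim Z$
unramified types with $r=0$.
\end{lemma}

\begin{proof}
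The first assertion follows from the remarks above, and does not need
$\xi_p\in F$. By (ii), $W_i=\mu_i\cap\bigcap W_i^\alpha$. By Kummer
theory, the maximal pro-$p$ quotient of $G_F$ is generated by the
images of the $G_{F_\alpha}$ and $\dim Z$ further elements. The images
of these elements in $\Delta$ give the unramified types.
\end{proof}

\begin{lemma}\label{le:glue}
Let $L_1,\dots,L_s$ be fields of characteristic $0$ with characters
$\chi_\alpha\colon G_{L_\alpha}\to\Z/p^n$. There are a field $F$ with a
character $\chi$, a divisible ordered group $\Gamma$, and embeddings of
$F$ in the fields $F_\alpha=L_\alpha((\Gamma))$, such that $\chi$
restricts to $\chi_\alpha$, conditions \textup{(i)} and \textup{(ii)}
hold, and $Z$ is trivial. If all $L_\alpha$ contain $\xi_p$, so does
$F$.

Consequently the types realized in characteristic $0$ are closed under
sums.
\end{lemma}

\begin{proof}
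We use the following fact. Let $X$ be a smooth geometrically integral
variety over a subfield $k$ of $F_\alpha$, and let $x\in X(F_\alpha)$.
Then $k(X)$ embeds over $k$ in $F_\alpha((\Q))$ so that the generic
point specializes to $x$. Indeed, one sends local parameters at $x$ to
algebraically independent power series. Passing from $F_\alpha$ to
$F_\alpha((\Q))$ only enlarges $\Gamma$. It does not change the power
classes of $F_\alpha$ or of its finite extensions.

We may assume that some $\chi_\alpha$ is onto. Let $k=\Q(\xi_p)$ if all
$L_\alpha$ contain $\xi_p$, and $k=\Q$ otherwise. Let $U$ be the locus
where $G$ acts freely in its regular representation over $k$. By the
normal basis theorem, the Galois algebra of $\chi_\alpha$ is a fibre of
$U\to U/G$. So we may start with $F=k(U/G)$ and $K=k(U)$.

Now enlarge $F$ in three ways, extending the embeddings each time.
\begin{itemize}
\item Given $z\in(K_i\otimes A)^\times$, pass to the function field of
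the torus $R_{K_i/F}\mathbb{G}_m$. Its generic point acquires the
$p$th-power class of $z$.
\item Given a local norm $x\in K_i^\times$, pass to the function field
of the $F$-variety $N_{K/K_i}(z)=x$, which is a torsor under a torus.
\item Given a local $p$th power $x\in F^\times\setminus F^{\times p}$,
pass to $F[X]/(X^p-x)$.
\end{itemize}
The character stays onto, because one of its restrictions is onto.
Perform these steps, in some well-ordering, for all elements present at
the start. Then repeat the process countably many times and take the
union. The last assertion follows from Lemmas~\ref{le:tame} and
\ref{le:sum}.
\end{proof}

\subsection{Steinberg symbols of finite rank}\

A \emph{symbol} on a field $K$ is a bimultiplicative map
$c\colon K^\times\times K^\times\to\F_p$ with $c(x,1-x)=0$. It is
skew-symmetric and satisfies $c(x,-x)=0$. If $s=(1-u)/(u(w-1))$, then
$1-s=(1-uw)/(u(1-w))$, and $c(1-s,s)=0$ becomes the standard identity
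\begin{equation}\label{eq:ds}
c\Bigl(1-uw,\ \frac{1-u}{u(w-1)}\Bigr)=c(1-w,1-u)
\qquad(u,w,uw\ne0,1).
\end{equation}

\begin{lemma}\label{le:iso}
Let $\Oc\subset K$ be a subring containing $1/p$, and let $\mf$ be an
ideal with $1+\mf\subset\Oc^\times$. If $c(1+\mf,1+\mf)=0$, then
$c(1+\mf,\Oc^\times)=0$.
\end{lemma}

\begin{proof}
For nonzero $u,w\in\mf$, identity \eqref{eq:ds} gives $c(1-uw,-u)=0$.
Replacing $(u,w)$ by $(zu,w/z)$ shows that $c(1-uw,z)=0$ for every unit
$z$. Finally, for $\eta\in\mf$ we have
$1+\eta\in(1+\eta/p)^p(1+\eta^2\Oc)$.
\end{proof}

The next lemma is a variant of \cite[Theorem~2.1]{P}, which concerns
indecomposable summands of Milnor $K$-theory. The topology, the use of
Turnwald's theorem and the splitting argument all appear there. Our
symbols need not come from such summands, so we give a full proof.

\begin{lemma}\label{le:symbol}
Let $c$ be a symbol whose radical has finite index, and let
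$\pi\colon K^\times\to V$ be the quotient by the radical. Then $V$ is
an orthogonal direct sum of subspaces $V_\alpha$ such that each
component $c_\alpha$ of $c$ is a symbol, and each component
$\pi_\alpha$ of $\pi$ is continuous for some V-topology.
\end{lemma}

\begin{proof}
We use induction on $\dim V$ and assume $V\ne0$. Then $K$ is infinite,
since $K_2$ of a finite field vanishes. For finite $Y\subset K$ put
\[
U_Y=\{x\in K:1-yx\in\ker\pi\text{ for all }y\in Y\}.
\]
As $\ker\pi$ has finite index, each $U_Y$ contains a nonzero element
\cite[Proposition~1.3]{T}. Let $({}^*K,\pi)$ be a $|K|^+$-saturated
elementary extension of $(K,\pi)$, and let $I=\bigcap_Y{}^*U_Y$. Then
$I\ne0$, $KI\subset I$ and $I\cap K=0$.

Let $\eta,\delta\in I$ and $y\in K\setminus\{0,1\}$. The element
$s=(1+\eta-y)/(\delta-y)$ has the class of $1-1/y$. This class is
nonzero for some $y$, so $1+\eta-\delta\ne0$. The element $1-s$ has the
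class of $(1+\eta-\delta)/y$. Hence $c(1+\eta-\delta,1-1/y)=0$ for all
$y$, which means $\pi(1+\eta-\delta)=0$. By scaling, $I-I\subset I$.

Now let $\eta,\delta\in I$ be nonzero. We have $\eta\delta\ne1$, since
otherwise $-y\eta=(1-y\eta)/(1-\delta/y)$ would have trivial class for
all $y\in K^\times$. Identity \eqref{eq:ds} for $y\eta$ and $\delta/y$
gives $c(1-\eta\delta,-y\eta)=0$ for all $y\in K^\times$. So
$\pi(1-\eta\delta)=0$, and by scaling $I\cdot I\subset I$.

Suppose that $xx'\in I$ always implies $x\in I$ or $x'\in I$. By
saturation, the properties of $I$ then say that the $U_Y$ form a
neighbourhood basis of $0$ for a V-topology. In it $\ker\pi$ is open,
and we are done.

Otherwise choose $x,x'\notin I$ with $xx'\in I$. Then $x,x'\notin K$.
For $z\in{}^*K\setminus K$ let $B(z)$ be the span of the classes
$\pi(1-yz)$, $y\in K$. It vanishes exactly when $z\in I$. By
\eqref{eq:ds}, $zz'\in I$ implies $B(z)\perp B(z')$. Thus
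$0\ne B(x)\ne V$.

By saturation there is $\lambda\in{}^*K^\times$ such that
$1/\lambda\in I$, $w=\lambda x\notin K$ and $B(w)\subset B(x)$. Indeed,
finitely many of these conditions are met by any $\lambda\in K^\times$
with $1/\lambda$ in a suitable $U_Y$. Since $x/w\in I$, the space
$B(1/w)$ is orthogonal to $B(x)$, and hence to $B(w)$. So both $B(w)$
and $B(1/w)$ are proper subspaces. The equation
\[
\pi(-yw)=\pi(1-yw)-\pi\bigl(1-1/(yw)\bigr)\qquad(y\in K^\times)
\]
shows that they span $V$. The sum is direct, since $c$ is nondegenerate
on $V$. If $\pi=\pi_1+\pi_2$ is the resulting decomposition, the same
equation gives $\pi(1-yw)=\pi_1(-yw)$.

For $s\in K\setminus\{0,1\}$, apply \eqref{eq:ds} to $sw$ and $1/w$.
The right side vanishes. The second entry on the left is
$(1-sw)/(s(1-w))$, of class $-\pi_2(s)$. So the component $c_2$ is a
symbol, and then so is $c_1=c-c_2$. Induction applies to both.
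\end{proof}

\section{Proofs of the Theorems}

We prove Theorem~\ref{th:main} by induction on the height.

\subsection{Constructing the fields}\label{ss:con}\

Given $u\in1+p\Z_p$, choose $\gamma\in G_\Q$ generating a pro-$p$
group, with $\theta(\gamma)=u$, and acting with order $p^2$ on
$\Q(\xi_l)$ for a prime $l\equiv1\bmod p^2$. Then $\gamma$ has infinite
order, and its fixed field has absolute Galois group $\Z_p$. These
fields realize the unramified types with $r=0$. Using them, $\R$,
$\Q_2$, the induction hypothesis and Lemma~\ref{le:tame}, we realize
all basic types in characteristic $0$. By Lemma~\ref{le:glue} the same
holds for their sums. The empty sum is the type of $\mathbb{C}$.

An admissible type of level $n$ with $e_n\ge d(\Delta)$ is a sum of
unramified types. For the other levels we may shift to level $0$.

\begin{proposition}\label{pr:adm}
Let $T$ be admissible of level $0$ and height $n\ge1$. If $T$ is not
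special and $e_n\ge\ell+d(\Delta)$, then $T$ is a finite sum of basic
types. If $T$ is special and $e_n$ is infinite, then $T$ is realized in
characteristic $0$.
\end{proposition}

\begin{proof}
Let $j$ run over $0$ and the $\ell$ indices $0<j<n$ with $e_j\ne0$. For
each we construct a type $T^j$ of level $j$, realized in characteristic
$0$, with $\Delta^j\subset\Delta$ and $e^j=e_j\eps_j+\kappa_j\eps_n$.
Here $\kappa_j=1$, or $\kappa_j\le\aleph_0$ in the special case.

If $e_j=0$ or $W_j=\mu_j$, we take an unramified type. Suppose then
that $e_j\ge1$ and $W_j\ne\mu_j$. By (A1), $W_j$ contains the norm of
$\mu_n$, so $\mu_j$ is finite. Write $[\mu_j:W_j]=p^h$, and let $C$ be
the kernel of the first projection on $\Delta_j$. If $|\mu_j|>2$, this
projection has image $1+|\mu_j|\Z_p$. The norm of $\mu_n$ is then
$\mu_j^{|C|}$, and so $p^h\le|C|$. If $|\mu_j|=2$, then $h=1$, and
again $p^h\le|C|$ unless $T$ is special.

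Suppose $p^h\le|C|$. A group is not the union of two proper subgroups.
So some $\delta\in\Delta_j\setminus\Delta_{j+1}$ has fixed group
exactly $\mu_j$ in $\mu$. Its image defines an unramified type of
height $n-h$ with $r=0$. Let $T^j$ be the ramified type built on it
with $r=e_j$. Then $\Delta^j\subset\langle\delta\rangle C$ and
$W_j^j=W_j$.

In the remaining case $T$ is special, $\mu_j=\{\pm1\}$ and $W_j=1$. By
(A3), $(-1,2^{n-1})\in\Delta$. Identify $\Delta_j$ with a subgroup of
$\Gal(\Q(\mu)/\Q)$. Its fixed field $k$ is real, and carries a
character $\chi$ which is nonzero on complex conjugation. So
$(\chi,-1)\ne0$. Let $k(\sqrt b)$ be the quadratic subfield of the
field cut out by $\chi$, and put $F_0=k(x)$. The classes $(\chi,-1)$
and $(b,x)$ are independent of order $2$. Choose
$\varphi_0\colon\Br(F_0)\to\Q/\Z$ sending both to $1/2$.

Given $F_s$ and $\varphi_s$, let $F_{s+1}$ be the free compositum of
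the function fields of Severi--Brauer varieties for all classes in
$\ker\varphi_s$. By Amitsur's theorem \cite[Theorem~5.4.1]{GS}, the
kernel of $\Br(F_s)\to\Br(F_{s+1})$ is exactly $\ker\varphi_s$. Hence
$\varphi_s$ extends to $\varphi_{s+1}\colon\Br(F_{s+1})\to\Q/\Z$. The
union $F$ is countable and regular over $k$. Its Brauer group embeds in
$\Q/\Z$, and $(\chi,-1)=(b,x)\ne0$ there. So
$F^\times/N_{K/F}(K^\times)$ is cyclic, and $x$ is not a norm from
$F(\sqrt b)$. The type of $F$ therefore has group $\Delta_j$, vector
$\eps_j+\kappa_j\eps_n$, and $W_j=1$. Lemma~\ref{le:tame} raises the
coefficient of $\eps_j$ to $e_j$, and this gives $T^j$.

In every case $W_i^j\supset W_i$ for all $i$. This is clear for
unramified $T^j$, and otherwise follows from (A1) and the last
assertion of Lemma~\ref{le:walk}. The group $\Delta^0$ contains an
element outside the Frattini subgroup of $\Delta$. Add to $\sum T^j$
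another $d(\Delta)-1$ unramified types with $r=0$, so as to generate
$\Delta$. If necessary, add an unramified type with trivial group to
reach $e_n$. The sum is $(\Delta,W',e)$, where $W'\supset W$ and
$W_j'=W_j$ whenever $e_j\ne0$. By Lemma~\ref{le:walk}, $W'=W$.
\end{proof}

Together with Lemma~\ref{le:adm}, this proves Theorem~\ref{th:main}(1),
the sufficiency in (2), and Corollary~\ref{co:large}.

\subsection{Finding places when $e_n$ is finite}\

In this subsection and the next, $(F,\chi)$ has level $0$, height
$n\ge1$ and finite $e_n$. Thus $Q$ is finite.

A \emph{place} of $F$ is a nontrivial valuation of residue
characteristic not $p$ (\emph{tame}), a rank one valuation of residue
characteristic $p$ (\emph{wild}), or an archimedean absolute value. Let
$F_v$ be the henselization in the first case and the completion in the
others. For a finite set $S$ of places, let $Y\subset E^\times$ be the
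group of local $p$th powers with respect to the $F_v$, $v\in S$. We say
that $S$ \emph{controls} $K/F$ if the extensions to $K$ of its members
induce pairwise distinct topologies, and
\begin{equation}\label{eq:control}
(N_{K/E}z,\,y)=0\qquad\text{for all }z\in K^\times,\ y\in Y.
\end{equation}

For each linear form $\varphi$ on the $p$-torsion of $\Br(E)$, define a
symbol on $K$ by
\[
c_\varphi(z,z')=\varphi\bigl(\cores_{K/E}(z,z')\bigr).
\]
For $y\in E^\times$ we have $c_\varphi(z,y)=\varphi((N_{K/E}z,y))$. So
\eqref{eq:control} says that $Y$ lies in the radical of every
$c_\varphi$. Moreover $E^\times K^{\times p}$ is isotropic for
$c_\varphi$. Since this subgroup has finite index, so does the radical.

\begin{proposition}\label{pr:places}
Some finite set of places controls $K/F$.
\end{proposition}

\begin{proof}
For a V-topology $\tau$ of $F$, give $K$ the join of the finitely many
V-topologies above $\tau$. Apply Lemma~\ref{le:symbol} to
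$c=c_\varphi$, and collect the summands according to the topology
induced on $F$. We obtain $V=\bigoplus V_\tau$ and $c=\sum c_\tau$,
where $\pi_\tau$ is $\tau$-continuous.

By approximation, $\pi(E^\times)=\bigoplus\pi_\tau(E^\times)$. Hence
each $\pi_\tau(E^\times)$ is isotropic, and it is a proper subspace of
$V_\tau$ if $V_\tau\ne0$. In that case $Q$ has a nonzero
$\tau$-continuous character. By approximation again, no nonzero
character is continuous for two different $\tau$. Since $Q$ is finite,
only finitely many $\tau$ occur, even as $\varphi$ varies. For each of
them we choose a place $v$, independent of $\varphi$, such that the
elements of $E^\times$ which are local $p$th powers at $v$ lie in the
radical of $c_\tau$.

If $\tau$ comes from an absolute value, take that place. Its extensions
to $K$ are independent, and local $p$th powers are limits of $p$th
powers.

Otherwise $\tau$ comes from a valuation without a coarsening of rank
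one. The rings of its nontrivial coarsenings then exhaust $F$, and
their maximal ideals form a neighbourhood basis of $0$. For such a
coarsening $v$, let $\Oc$ and $\mf$ be the intersections of the rings
and of the maximal ideals of its extensions to $K$. Take $v$ so coarse
that
\begin{itemize}
\item these extensions are independent;
\item $\Oc^\times$ contains $p$ and a set of representatives of $Q$;
\item all $\tau$-continuous characters of $Q$ vanish on $1+\mf$.
\end{itemize}
The last condition gives $\pi_\tau(1+\mf)\subset\pi_\tau(E^\times)$.
Thus, under $c_\tau$, the group $1+\mf$ is orthogonal to itself and to
$E^\times$. By Lemma~\ref{le:iso} it is also orthogonal to
$\Oc^\times$, and so it lies in the radical. By approximation, a local
$p$th power at $v$ lies in $K^{\times p}(1+\mf)$.
\end{proof}

\subsection{A local-global principle}\

\begin{proposition}\label{pr:lg}
If $S$ controls $K/F$, then the type of $F$ is the sum of the types of
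the $F_v$, $v\in S$, of finitely many unramified types, and of at most
one real type.
\end{proposition}

\begin{proof}
Condition (i) holds by approximation. We first show that, for $i<n$,
\begin{equation}\label{eq:hasse}
\text{every local norm $x\in K_i^\times$ from $K$ lies in }
N_{K/K_i}(K^\times)\,N_{E/K_i}(Y).
\end{equation}
We use descending induction on $i$. After multiplication by a norm from
$K$, we may assume that $x$ is a local $p$th power. This settles
$i=n-1$. Let $i<n-1$. Since $(-1)^{p-1}a$ is a norm from $K$,
\eqref{eq:control} shows that the class $(\chi,x)\in\Br(E)$ is $0$ for
odd $p$, and is $(-1,x)$ for $p=2$. In both cases its corestriction to
$K_i$ vanishes. That corestriction is $(p^{n-1-i}\chi,x)$, so $x$ is the
norm of some $x'\in K_{i+1}^\times$. By Hilbert 90, $x'$ is locally a
norm from $K$ times an element $t^{\sigma^{p^i}-1}$. Approximating $t$
modulo $p^n$th powers, we may change $x'$ into a local norm from $K$
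without changing $x$. Induction now gives \eqref{eq:hasse}.

Let $B$ be the image of $Y$ in $E^\times/N_{K/E}(K^\times)$. If $B$ is
trivial, then (ii) holds and Lemma~\ref{le:sum} finishes the proof. By
\eqref{eq:control} this is so for odd $p$. Assume from now on that
$p=2$ and that $B$ is nontrivial. Call an ordering of $F$ or $E$
\emph{ramified} if it does not extend to $K$. All orderings of $F$
extend to $E$, and the ramified orderings of $E$ are those above the
ramified orderings of $F$.

\emph{Step 1. If $y\in Y$ is positive at all ramified orderings, then
it is a norm from $K$.} Since $(-a,y)=0$, the element $y$ is also
positive wherever $a$ is. Hence $y=u_1^2+\dots+u_k^2$ with $k\ge2$.

We may arrange that all partial sums $y_l=u_1^2+\dots+u_l^2$ lie in
$Y$. Indeed, any two points of the quadric $\sum u_l^2=y$ differ by a
product of two reflections, and the reflecting vectors can be
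approximated. So it suffices to treat one place $w$ of $E$. If $w$ is
an absolute value, use the point $(\sqrt y,0,\dots,0)$ over the
completion. If $w$ is tame, scale $y$ by a square into $1+\mf_w$. The
form $\sum u_l^2-yu_0^2$ has a primitive zero over $\Oc_w$. By Witt's
theorem, a product of reflections moves its reduction to the vector
with $u_0=u_1=1$ and all other coordinates $0$. These reflections lift
to $\Oc_w$, which gives the required point.

Now $y_1$ is a norm. If $y_l$ is a norm, then $(y_l,y_{l+1})=0$ by
\eqref{eq:control}. Also $(-y_l,y_{l+1})=0$, because
$y_{l+1}=y_l+u_{l+1}^2$. So $(a,y_{l+1})=(-1,y_{l+1})=0$. By induction
$y$ is a norm.

\emph{Step 2. The module $B$ is free over $\F_2[\Gal(E/F)]$.} It
suffices to show that each invariant element is in the image of the
norm operator. Let $y$ represent one, so that $y^{\sigma-1}=N_{K/E}z$.
Then $N_{K/F}z=1$, and Hilbert 90 shows that the class of $y$ contains
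some $x\in F^\times$. Locally $(\chi,x)$ is split by $E$, so it has the
form $(2\chi,f)$. After dividing $x$ by a square in $F^\times$, we may
therefore assume that it is a local norm from $K$ to $F$. Now apply
\eqref{eq:hasse} with $i=0$.

\emph{Step 3. The type.} Let $Z_1\subset Z$ consist of the classes
which are positive at all ramified orderings. Clearly
$Z\cap\Nc_n\subset Z_1$. By \eqref{eq:hasse}, each class in $Z$
contains an element $N_{K/F}(z)N_{E/F}(y)$ with $y\in Y$. In particular
$Z\subset\Nc_{n-1}$. If the class lies in $Z_1$, then $N_{E/F}(y)$ is
trivial in $B$ by Step 1. By Step 2 the class of $y$ lies in
$B^{\sigma-1}$, and so $N_{E/F}(y)$ is a norm from $K$ to $F$. Thus
$Z\cap\Nc_n=Z_1$. As $B$ is free and nontrivial, some $N_{E/F}(y)$ is
nontrivial in $B$. By Step 1, $r=\dim Z/Z_1$ is then at least $1$. We
conclude that
\[
e=\sum_{v\in S}e^v+r\eps_{n-1}+(\dim Z_1)\eps_n .
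\]
A ramified ordering exists, so $W_i=1$ for $i<n$. The involutions of
the ramified orderings all map to $(-1,2^{n-1})$. By Kummer theory,
$\Delta$ is generated by this element, the groups $\Delta^v$, and
$\dim Z_1$ further elements. This is the asserted sum.
\end{proof}

\subsection{Decomposing the type}\

Call a pair \emph{good} if its type is a finite sum of basic types. We
must show that every pair with finite $e_n$ is good. If $\chi=0$, this
follows from Lemma~\ref{le:sum}, applied with no fields $F_\alpha$.
Archimedean completions are good by inspection.

Next let $F$ be complete at a wild place, and let $\chi$ have level
$0$. Suppose that $F$ is not locally compact. By Lemma~\ref{le:wild},
$(\chi,x)=0$ in $\Br(E)$ for all $x$. Corestriction shows that each
$N_{K_{i+1}/K_i}$ is onto, and Lemma~\ref{le:sum} again applies with no
fields $F_\alpha$.

Suppose instead that $D=[F:\Q_p]$ is finite. Local class field theory
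gives $e=\eps_0+(D+1)\eps_n$. If $D=1$, the type is dyadic. If $D\ge2$
and the type is not special, Proposition~\ref{pr:adm} applies. If it is
special, then $W_0\ne\mu_0$ by Lemma~\ref{le:walk}. As in the proof of
Proposition~\ref{pr:adm}, this forces $\mu_0=\{\pm1\}$ and
$(\chi,-1)\ne0$. Now $\chi$ factors through $\theta$, so it is the
restriction of a character $\chi'$ of $\Gal(\Q_2(\mu)/\Q_2)$. The class
$(\chi',-1)$ survives in $\Br(F)$, and hence $D$ is odd. It follows
that $(F,\chi)$ and $(\Q_2,\chi')$ have the same $\Delta$ and $W_0$,
and so the same $W$ by Lemma~\ref{le:walk}. Their vectors differ by
$(D-1)\eps_n$, so $(F,\chi)$ is good.

For a tame henselian field with $\chi\ne0$, Lemma~\ref{le:tame} gives
two facts. If $\chi$ is ramified, the pair is good. If $\chi$ is
unramified and the residue pair is good, the pair is good as well,
because $r\eps_j$ can be added to a basic summand of the same level
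$j$.

We now treat a general pair with $\chi\ne0$ by induction on
$q=\dim Q$. If $q=0$, the empty set controls $K/F$, and
Proposition~\ref{pr:lg} applies. Let $q>0$.

Consider the valuations $v$ of $F$, possibly trivial, which have
residue characteristic not $p$, extend uniquely to $K$, and satisfy
$(N_{K/E}z,y)=0$ for all $z\in K^\times$ and all principal units $y$ of
$E$. The trivial valuation is one of them. These properties pass to the
intersection of a chain of valuation rings, whose maximal ideal is the
union of the maximal ideals. By Zorn's lemma we may choose such a $v$
with no proper refinement of the same kind.

Either $v$ is trivial or $\{v\}$ controls $K/F$. By
Proposition~\ref{pr:lg} and the two facts above, we may assume that
$\chi$ is unramified at $v$, and it suffices to show that the residue
pair over $\bar F$ is good. Let $S$ control $\bar K/\bar F$. By
Proposition~\ref{pr:lg} it suffices to treat each $\bar F_w$, $w\in S$,
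and these pairs again have finite $e_n$. The only case not yet settled
is that of a tame $w$ at which $\chi$ is nonzero and unramified.

Let $Q'$ be the analogue of $Q$ for the residue pair at $w$. If
$\dim Q'<q$, induction applies. Suppose not. By approximation, $Q$ maps
onto a product of copies of $Q'$, one for each extension of $w$ to
$\bar K$. So there is only one extension, and $Q\to Q'$ is bijective.
The composite of $v$ and $w$ thus has a unique extension to $K$, which
is unramified. Let $\Oc$ be its ring and $\mf$ its maximal ideal. Then
\[
K^\times=E^\times\Oc^\times,\qquad 1+\mf\subset E^\times K^{\times p}.
\]
By Lemma~\ref{le:iso}, $1+\mf$ lies in the radical of every
$c_\varphi$. The composite is therefore a proper refinement of $v$ of
the same kind, a contradiction. This proves Theorem~\ref{th:main}. \qed

\subsection{Determining the modules}\

\begin{proof}[Proof of Theorem~\ref{th:mod}]
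(1) For each $i$, choose $e_i$ elements of $K_i^\times$ whose norms
give a basis of $\Nc_i/\Nc_{i+1}$, where $\Nc_{n+1}=1$. They define a
homomorphism
\[
f\colon\tilde P=\bigoplus_i\Z[G/G^{p^i}]^{(e_i)}\longrightarrow
K^\times .
\]
By Lemma~\ref{le:gen} and induction on $i$, the map
$\tilde P^H/p\to K_i^\times/K_i^{\times p}$ is onto for $H=G^{p^i}$. For
$i=0$ it is bijective.

Let $M$ be the pushout of $f$ and $\tilde P\to\tilde P[1/p]$, written
additively. It contains $K^\times$, with quotient
$\tilde P[1/p]/\tilde P$. Since $H^1(H,\tilde P)=0$, the group $M^H$ is
the corresponding pushout for $\tilde P^H\to K_i^\times$. Hence every
$M^H$ is $p$-divisible, and $M[p]^G=\langle\xi_p\rangle$. With
$R=M[p^m]$, the snake lemma gives an exact sequence
\[
R\longrightarrow P\longrightarrow J_m\longrightarrow0 .
\]

Let $\alpha=\sqrt[p]{a}$, so that $b=(\sigma-1)\alpha$ lies in
$E^\times$. Write $\alpha=p\alpha'$ and $b=pb'$ in $M$, with $b'$ fixed
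by $\Gal(K/E)$. Then $b'-(\sigma-1)\alpha'$ lies in $M[p]$, and its
norm is $N_{E/F}(b)=(\sigma^{p^{n-1}}-1)\alpha\ne0$. As $M[p]^G$ has
dimension $1$, we get $M[p]\cong\F_p[G]$. By $p$-divisibility,
$R\cong\Lambda$. Thus $J_m\cong P/\Lambda\rho$, where $\rho$ is the
image of a generator of $R$.

We check that $\rho$ is a relator. Let $H=G^{p^i}=\langle\tau\rangle$.
The functor $\Hom_\Lambda(-,\Lambda_i)$ is the $\Z/p^m$-dual of the
functor of $H$-coinvariants. So the quotient of $\Lambda_i$ by the
ideal of values of $\rho$ is dual to the kernel of $R_H\to P_H$. It
suffices to identify this kernel with $W_i[p^m]$. The norm of $H$ is
injective on $R_H$, since $R$ is free. The kernel is represented by the
elements of $R$ of the form $y+(\tau-1)s$, where $y$ and $p^ms$ lie in
$K^\times$. The norm of such an element is $N_{K/K_i}(y)\in W_i[p^m]$.
Conversely, if $N_{K/K_i}(y)\in W_i[p^m]$, then $p^my=(1-\tau)z$ with
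$z\in K^\times$ by Hilbert 90, and any $s$ with $p^ms=z$ gives such an
element.

Finally, let $\rho'$ be another relator, and let $P_0$ be a finite
subsum of $P$ containing both. By the definition of a relator there are
endomorphisms $u,u'$ of $P_0$ with $u\rho=\rho'$ and $u'\rho'=\rho$.
For suitable $k\ge1$ the maps $(u'u)^k$ and $(uu')^k$ are idempotent.
Then $u$ is an isomorphism between their images which takes $\rho$ to
$\rho'$. Their kernels are isomorphic by the Krull--Schmidt theorem.
Hence $P/\Lambda\rho\cong P/\Lambda\rho'$.

(2) If $\xi_p\notin F$, then $J_m\cong P$ by \cite[Theorem~3]{MSS3}.
This also follows from the argument above, where now $M[p]=0$. To
realize a given $e$, let $L$ be the fixed field of an element
$\gamma\in G_\Q$ with $\theta(\gamma)=-(1+p)$. Then $G_L$ maps onto
$\Z_p$, and $\xi_p\notin L$. The absolute Galois group of any extension
of $L$ of $p$-power degree is generated by an element which inverts
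$\xi_p$. By Kummer theory, the multiplicative group of such an
extension is $p$-divisible. Therefore $L((\Z^{(e_j)}))$, with an
unramified character of level $j$, has vector $e_j\eps_j$. Apply
Lemma~\ref{le:glue} to these fields for $0\le j\le n$. The resulting
field does not contain $\xi_p$, and has vector $e$ by
Lemma~\ref{le:sum}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:cyc}]
The type with $W_i=\mu_i$ is admissible, so the condition is sufficient
by Corollary~\ref{co:large}. Conversely, suppose that $e_n$ is finite.
Since $\Delta\cong\Z_p$, only unramified types can occur in the sum of
Theorem~\ref{th:main}(2). One of them has level $0$, and one has level
$i$ for each $0<i<n$ with $e_i\ne0$. Each contributes at least $1$ to
$e_n$, so $e_n\ge\ell+1$.

By (A3), $W_i=\mu_i\cong\Z_p/(u^{p^i}-1)$. Hence $(\sigma-u)y$ is a
relator, where $y$ generates a free summand of $P$. This gives the
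formula for $J_m$.
\end{proof}

\end{document}
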